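# A short proof of the classification of Čebyšëv subtriples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Jamjoom, Peralta, Siddiqui and Tahlawi on Čebyšëv subtriples of JBW\*-triples. It rests on one observation: if $F$ is a Čebyšëv subtriple of $E$ and $0\ne a\in F$, then $L(a,a)$ is injective on $E/F$. The proof uses no duality, so it applies to all JB\*-triples. It also determines the proper Čebyšëv subtriples of rank two.

## 1. Introduction

A closed subspace $F$ of a Banach space $E$ is *Čebyšëv* if every point of $E$ has exactly one nearest point in $F$. Equivalently, every coset $x+F$ has exactly one element of least norm. The terminology for triples is recalled in Section 2.

**Theorem.** *Let $F$ be a non-zero Čebyšëv subtriple of a JB\*-triple $E$. Exactly one of the following holds.*

- **(a)** *$F$ has rank one and $\dim F\ge2$. It is a Hilbert space, regarded as a type 1 Cartan factor.*
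- **(b)** *$F=\mathbb Ce$, where $e$ is a complete tripotent of $E$.*
- **(c)** *$F$ and $E$ have rank two. Moreover, $F=E$ or $E$ is a spin factor.*
- **(d)** *$F$ has rank at least three and $F=E$.*

*In (a), $F$ can have any dimension $\ge2$ and, independently, $E$ can have any non-zero rank. In (c), $F$ can be proper and have any dimension $\ge 2$. All these possibilities occur for JBW\*-subtriples of JBW\*-triples.*

### Earlier results and proofs

Čebyšëv subalgebras of operator algebras were studied by Robertson [9], Robertson and Yost [10], and Pedersen [8].

For JBW\*-triples, the Theorem without the spin factor assertion is the main result of Jamjoom, Peralta, Siddiqui and Tahlawi [1, §3]. Their proof uses a lemma on contractive projections and separate propositions for the Peirce-0 and Peirce-2 spaces. It then takes a complete tripotent from the Krein–Milman theorem, splits it into orthogonal tripotents, and analyses their joint Peirce decomposition. The low-rank cases rely on the structure theory of finite-rank triples.

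The same authors extended the result to JB\*-triples in [2, Theorems 12 and 15], using inner ideals, compact tripotents in the bidual and the strong\* topology. I know of no other proofs.

### What is new

The new step is the cancellation law
$$0\neq a\in F,\quad \{a,a,x\}\in F\quad\Longrightarrow\quad x\in F.$$
Its special case $\{a,a,x\}=0$ is [2, Proposition 8], which is proved with the isometries $e^{itL(a,a)}$ that we also use. Identity (1) below appears in the proof of [2, Lemma 11]. We prove both in the form needed here. Working modulo $F$ has three consequences.

1. The Čebyšëv hypothesis is used in just one short argument.
2. Case (d) follows in two lines, for JBW\*- and JB\*-triples alike. It needs no tripotents, Peirce decomposition, functional calculus or weak topology.
3. The same law gives the stronger form of (c), without finite-rank structure theory. Spin factors are the examples given in [1], but the theorems of [1, 2] do not identify $E$ in this case.

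No result of [1] or [2] is assumed.

## 2. Standard background

A *JB\*-triple* is a complex Banach space with a continuous product $\{x,y,z\}=L(x,y)z$ that is symmetric and bilinear in $x,z$, is conjugate linear in $y$, and satisfies the Jordan identity
$$L(x,y)\{p,q,r\}=\{L(x,y)p,q,r\}-\{p,L(y,x)q,r\}+\{p,q,L(x,y)r\}.$$
In addition, $\|\{x,x,x\}\|=\|x\|^3$, and $L(x,x)$ is hermitian with non-negative spectrum. *Hermitian* means that $e^{itL(x,x)}$ is an isometry for every real $t$. A *JBW\*-triple* is a JB\*-triple that is a dual space. Subtriples are norm closed, and JBW\*-subtriples are weak\* closed.

The conditions $L(a,b)=0$, $L(b,a)=0$ and $\{a,a,b\}=0$ are equivalent [3, Lemma 1]. When they hold, $a$ and $b$ are *orthogonal*, written $a\perp b$. Every triple product in which they are adjacent then vanishes. The *rank* is the supremum of the cardinalities of sets of pairwise orthogonal non-zero elements.

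By the Jordan identity, $a^\perp=\ker L(a,a)$ is a subtriple of $E$. If $a\perp b$, cubing $n$ times therefore gives $\|a+b\|^{3^n}\le\|a\|^{3^n}+\|b\|^{3^n}$. Hence
$$\|a+b\|\le\max(\|a\|,\|b\|).$$

The following textbook facts are needed only for ranks one and two.

**Functional calculus** [7, 1.15]. The subtriple generated by $x\neq0$ is isometrically isomorphic to $C_0(S)$ for some locally compact $S\subset(0,\infty)$, with $x$ corresponding to the identity function.

**Peirce decomposition** [5]. A *tripotent* is an element $e$ with $\{e,e,e\}=e$. It gives a decomposition $E=E_2(e)\oplus E_1(e)\oplus E_0(e)$, where $E_k(e)=\ker(L(e,e)-k/2)$. One has
$$E_2(e)\perp E_0(e),\qquad \{E_i(e),E_j(e),E_k(e)\}\subset E_{i-j+k}(e).$$
The tripotent is *complete* if $E_0(e)=0$.

**Unitary tripotents** [4, Theorem 4.1.55]. If $L(e,e)=I$, then $E$ is a JB\*-algebra with unit $e$, product $x\circ y=\{x,e,y\}$ and involution $x^*=\{e,x,e\}$. Moreover,
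$$\{x,y,z\}=(x\circ y^*)\circ z+(z\circ y^*)\circ x-(x\circ z)\circ y^*.\tag{J}$$

**Spin factors** [5]. A *spin factor* is a JB\*-triple of dimension at least three whose product is
$$\{x,y,z\}=\langle x,y\rangle z+\langle z,y\rangle x-\langle x,\bar z\rangle\bar y\tag{S}$$
for a complete inner product and a conjugation $x\mapsto\bar x$. With $|x|^2=\langle x,x\rangle$, its norm is given by
$$\|x\|^2=|x|^2+\sqrt{|x|^4-|\langle x,\bar x\rangle|^2}.$$
Spin factors have rank two; we verify this in Section 6.

## 3. Cancellation, and rank at least three

For every $x\in E$,
$$a\perp b\quad\Longrightarrow\quad\{a,a,\{b,b,x\}\}=\{a,\{a,x,b\},b\},\tag{1}$$
$$a\perp c,\ \ b\perp c\quad\Longrightarrow\quad\{a,x,b\}\perp c.\tag{2}$$
Each is one instance of the Jordan identity, with the vanishing terms omitted:
$$0=L(x,b)\{a,a,b\}=-\{a,\{b,x,a\},b\}+\{a,a,\{x,b,b\}\},$$
$$0=L(a,x)\{b,c,c\}=\{\{a,x,b\},c,c\}.$$

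**Lemma 1 (cancellation).** *Let $F$ be a Čebyšëv subtriple of $E$, let $a,b\in F$ be non-zero, and let $x\in E$.*

*(i) If $\{a,a,x\}\in F$, then $x\in F$. In particular, $a^\perp\subset F$.*

*(ii) If $a\perp b$ and $\{a,x,b\}\in F$, then $x\in F$.*

*Proof.* (i) Put $D=L(a,a)$. Since $DF\subset F$, both hypothesis and conclusion depend only on the coset $x+F$. We may therefore assume that $x$ is its unique element of least norm.

We have $D^nx\in F$ for all $n\ge1$. Thus $e^{itD}x$ lies in $x+F$, and it has the same norm as $x$. By uniqueness, $e^{itD}x=x$ for all real $t$. Differentiating gives $Dx=0$, that is, $x\perp a$. For $\lambda=\|x\|/\|a\|$ we now have $\|x+\lambda a\|\le\|x\|$. Uniqueness forces $\lambda=0$, so $x=0$.

(ii) By (1), $\{a,a,\{b,b,x\}\}\in F$. Apply (i) twice. ∎

**Proof of (d).** Let $a,b,c\in F$ be non-zero and pairwise orthogonal. For every $x\in E$, (2) and Lemma 1(i) give $\{a,x,b\}\in c^\perp\subset F$, so $x\in F$ by Lemma 1(ii). ∎

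## 4. Rank one

The next fact is classical [6, p. 308]. Here is a direct proof.

**Lemma 2.** *A JB\*-triple of rank one is a Hilbert space with the type 1 product*
$$\{x,y,z\}=\tfrac12\big(\langle x,y\rangle z+\langle z,y\rangle x\big).$$

*Proof.* In the functional calculus of $x\ne0$, the set $S$ is a single point, since otherwise $C_0(S)$ contains two non-zero functions with disjoint supports. Hence $\{x,x,x\}=\|x\|^2x$ for all $x$.

Given linearly independent $x,y$, choose a linear functional $f$ with $f(x)=1$ and $f(y)=0$. Then
$$\|x+ty\|^2=f\{x+ty,x+ty,x+ty\}$$
is a polynomial in the real variable $t$. Its growth at infinity shows that it has the form $\|x\|^2+\gamma t+\|y\|^2t^2$. Taking $t=\pm1$ gives the parallelogram law, which is trivial for dependent vectors. So the norm comes from an inner product. The two sides of the asserted formula agree when $x=y=z$, hence always, by polarization. ∎

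**Proof of (a) and (b).** Suppose $F$ has rank one. If $\dim F\ge2$, Lemma 2 gives (a). Otherwise $F=\mathbb Ce$ for a tripotent $e$. Lemma 1(i) gives $E_0(e)=e^\perp\subset\mathbb Ce$, so $E_0(e)=0$. ∎

## 5. Rank two

**Proof of (c).** Suppose $F$ has rank two and $F\neq E$. Choose orthogonal $a,b\in F$ of norm one.

*Step 1: $b^\perp=\mathbb Ca$ and $a^\perp=\mathbb Cb$.*

The subtriple $b^\perp$ contains $a$ and lies in $F$. It has rank one, because $b$ can be added to any orthogonal subset of it. By Lemma 2 it is a Hilbert space, and $a$ is a tripotent.

Put $W=E_1(a)$. Both $E_0(a)=a^\perp$ and $E_2(a)\subset b^\perp$ lie in $F$, so there is an $x\in W\setminus F$. Let $u\in b^\perp$ satisfy $\langle u,a\rangle=0$. Then $u\in W$ by Lemma 2, and the Peirce rules give
$$\{u,x,b\}\in E_0(a)\subset F.$$
Since $x\notin F$, Lemma 1(ii) forces $u=0$. Thus $b^\perp=\mathbb Ca$. By symmetry, $b$ is a tripotent and $a^\perp=\mathbb Cb$. In particular,
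$$E_2(a)=E_0(b)=\mathbb Ca,\qquad E_2(b)=E_0(a)=\mathbb Cb.$$

*Step 2: $E$ is a spin factor.*

We have $E=\mathbb Ca\oplus W\oplus\mathbb Cb$. The operator $L(b,b)-\frac12$ has range $\mathbb Ca+\mathbb Cb$. It also preserves $W$, by the Peirce rules, so it vanishes on $W$. Hence $e=a+b$ satisfies $L(e,e)=L(a,a)+L(b,b)=I$, and $E$ is a JB\*-algebra with unit $e$.

Multiplication by $s=a-b$ is the operator $L(a,a)-L(b,b)$, so $s^2=e$ and $s\circ W=0$. For $w\in W$, the Peirce rules give
$$w^2=\{w,a,w\}+\{w,b,w\}\in\mathbb Cb+\mathbb Ca.$$
Write $w^2=\alpha e+\beta s$. The Jordan algebra identity $(w^2\circ s)\circ w=w^2\circ(s\circ w)$ reads $\beta w=0$. Thus $w^2\in\mathbb Ce$. Setting $V=\mathbb Cs\oplus W$, we obtain
$$E=\mathbb Ce\oplus V,\qquad v^2\in\mathbb Ce\quad(v\in V).$$

This is the usual algebraic description of a spin factor. Explicitly, $V$ is closed and $*$-invariant, since $s^*=s$ and $w^*=2\{a,w,b\}\in W$. By polarization we may define a hermitian form on $V$ by $u\circ v^*=\langle u,v\rangle e$. It is a complete inner product, because $\langle v,v\rangle=\|v\|^2$ for self-adjoint $v$. Extend it to $E$ by $\langle e,e\rangle=1$ and $\langle e,V\rangle=0$, and put $\overline{\lambda e+v}=\bar\lambda e-v^*$. Then (J) becomes (S). Since $W\neq0$, we have $\dim E\ge3$. So $E$ is a spin factor, and it has rank two. ∎

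The four cases are distinguished by the rank and dimension of $F$, so exactly one holds. This proves the classification.

*Remark.* The proof in [1] takes as known that $E$ has rank two whenever some complete tripotent is a sum of two orthogonal minimal tripotents. Granting that fact, the original statement of (c) already follows from Step 1. Step 2 removes this dependence and identifies $E$.

## 6. The possible dimensions and ranks

It remains to prove the existence assertions. The examples are those of [1], with the first family enlarged.

**Case (a).** Let $H$ be a Hilbert space of dimension at least two, with the product of Lemma 2, and let $\Gamma$ be a non-empty set. In the JBW\*-triple $E=\ell_\infty(\Gamma,H)$, the constant families form a weak\* closed subtriple $F\cong H$. Since $H$ has rank one, two elements of $E$ are orthogonal exactly when their supports are disjoint. So $E$ has rank $|\Gamma|$.

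For $(x_i)\in E$, put $\rho(h)=\sup_i\|x_i-h\|^2$. The parallelogram law gives
$$\rho\Big(\frac{h+k}2\Big)+\frac14\|h-k\|^2\le\frac{\rho(h)+\rho(k)}2 .$$
Thus minimizing sequences are Cauchy, and the continuous function $\rho$ has exactly one minimizer. Hence $F$ is Čebyšëv.

**Case (c).** Let $E$ be a spin factor. It is reflexive, so its subtriples are JBW\*-subtriples.

Suppose $x\perp y$ are non-zero. Choose $z\neq0$ with $\langle z,y\rangle=\langle z,\bar x\rangle=0$. Then (S) gives $\langle x,y\rangle=0$. Taking $z=y$ in (S) now gives $x\in\mathbb C\bar y$. Thus $y^\perp\subset\mathbb C\bar y$, and $E$ has rank at most two.

Let $F$ be any closed, conjugation-invariant subspace of dimension at least two. It is a subtriple by (S). It contains orthonormal vectors $p=\bar p$ and $q=\bar q$, and $p+iq\perp p-iq$. So $F$ and $E$ have rank two.

Every coset of $F$ contains a vector $\xi$ with $\langle\xi,F\rangle=0$. For $x=\xi+\eta$ with $\eta\in F$, we have
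$$|x|^2=|\xi|^2+|\eta|^2,\qquad \langle x,\bar x\rangle=\langle\xi,\bar\xi\rangle+\langle\eta,\bar\eta\rangle.$$
Since $|\langle\eta,\bar\eta\rangle|\le|\eta|^2$, it follows for either sign that
$$|x|^2\pm|\langle x,\bar x\rangle|\ \ge\ |\xi|^2\pm|\langle\xi,\bar\xi\rangle|\ \ge\ 0.$$
Multiplying these two inequalities and using the norm formula gives $\|\xi+\eta\|^2\ge\|\xi\|^2+|\eta|^2$. Hence $F$ is Čebyšëv. The dimensions of $F$ and $E$ can be chosen freely, so the proof of the Theorem is complete. ∎

**Corollary.** *A proper subtriple $F$ of rank at least two in a JB\*-triple $E$ is Čebyšëv if and only if $E$ is a spin factor.*

*Proof.* Necessity is part of the Theorem. Conversely, let $E$ be a spin factor. Since $F$ contains an orthogonal pair of non-zero elements, it contains some $a\neq0$ together with $\bar a$. For $y\in F$, (S) gives
$$|a|^2\,\bar y=\langle a,y\rangle\bar a+\langle\bar a,y\rangle a-\{a,y,\bar a\}\in F.$$
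So $F$ is conjugation invariant, and hence Čebyšëv by the preceding argument. ∎
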